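\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\KK}{\mathcal K}
\newcommand{\ii}{\mathrm i}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\title[Prescribed failures of Okounkov's conjecture]{Prescribed failures of Okounkov's log-concavity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Okounkov's log-concavity inequality for stretched
Littlewood-Richardson coefficients can fail at exactly any given finite set of
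stretching factors, with ratios arbitrarily close to any given ones. This
happens already for ordinary Kostka numbers. We also give a counterexample for
$\GL(12)$.
\end{abstract}
\maketitle

\section{Introduction}

An analogy with entropy led Okounkov \cite[Conjecture 1]{Oko} to predict that
the logarithm of the Littlewood-Richardson coefficient $c^\lambda_{\mu,\nu}$ is a
concave function of $(\lambda,\mu,\nu)$. Along a ray through the origin, the
prediction reads as follows.

\begin{conjecture}[\textbf{Okounkov}]\label{conj}
For all partitions $\lambda,\mu,\nu$ and all $N\geq1$,
\begin{equation}\label{ok}
c^{(N+1)\lambda}_{(N+1)\mu,(N+1)\nu}\cdot c^{(N-1)\lambda}_{(N-1)\mu,(N-1)\nu}
\leq \bigl(c^{N\lambda}_{N\mu,N\nu}\bigr)^2 .
\end{equation}
\end{conjecture}

Chindris, Derksen and Weyman \cite{CDW} disproved this with a family of triples
that violate \eqref{ok} at $N=1$, the smallest of which lives in $\GL(84)$. They
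did the same for parabolic Kostka numbers, and they observed that each triple
violates \eqref{ok} for only finitely many $N$. Their dimension count for quiver
moduli spaces \cite[Section 3.4]{CDW} also yields failures at larger $N$, but it
does not control the set of $N$ at which they occur. Kirillov
\cite[Section 3.2]{Kir} found further families of parabolic Kostka numbers that
violate \eqref{ok} at $N=1$, even with a cube in place of the square. On the
positive side, Schur log-concavity is a theorem (see \cite{LPP} and \cite{Spe}),
and ordinary Kostka numbers are log-concave when the weight moves in a root
direction \cite{HMMS}. Related negative results were obtained recently by Le and
Nguyen \cite{LN} for $L$-log-concavity, and by Ferroni \cite{Fer} for Ehrhart
series of polytopes with the integer decomposition property.

\smallskip
Our main result determines where Conjecture \ref{conj} can fail and by how much.
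Finiteness is the only restriction, even for the ordinary Kostka numbers
$K_{\lambda,\mu}$, which are special Littlewood-Richardson coefficients.

\begin{theorem}\label{main}
Let $R_1,\dots,R_M$ and $\varepsilon$ be positive real numbers. There are
partitions $\lambda,\mu$ with $K_{\lambda,\mu}>0$ for which the ratios
\[
r_N=\frac{K_{(N+1)\lambda,(N+1)\mu}\cdot K_{(N-1)\lambda,(N-1)\mu}}
{(K_{N\lambda,N\mu})^2}
\]
satisfy
\[
|r_N-R_N|<\varepsilon\ \text{ for } 1\leq N\leq M,
\qquad r_N<1\ \text{ for all } N>M.
\]
Consequently, a set $S$ of positive integers is the exact set of $N$ at which
\eqref{ok} fails for some triple of partitions if and only if $S$ is finite.
\end{theorem}

The proof of Theorem \ref{main} is not constructive. We complement it with an
explicit counterexample in $\GL(12)$. We know of no earlier one of such small
rank, nor of an earlier one among ordinary Kostka numbers.

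\begin{theorem}\label{small}
Let $\lambda=(2^5,1^2)$ and $\mu=(1^{12})$. Then
\[
K_{\lambda,\mu}=297\quad\text{and}\quad K_{2\lambda,2\mu}=102454>297^2=88209.
\]
Consequently, \eqref{ok} fails at $N=1$ for the triple
$(12,11,\dots,1)$, $(2^5,1^2)$, $(11,10,\dots,1)$.
\end{theorem}

We have not been able to decide whether $12$ is the least possible rank.

Section \ref{direct} proves Theorem \ref{small} by counting lattice walks.
Section \ref{tools} studies two kinds of stretched Kostka numbers: dimensions of
irreducible representations, which are log-concave, and certain zero weight
multiplicities, which are far from it. In Section \ref{cex} we show that the
convexity of the second kind is, in the limit, a mixture with positive density of
the concavities of the first kind. A duality argument turns this into Theorem
\ref{main}, and further counterexamples follow.

\subsection*{Notations}
We follow \cite{Mac} for partitions and for the symmetric functions $s_\lambda$
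and $h_m$. Exponents in a partition denote repeated parts, and $N\lambda$ is
$\lambda$ with every part multiplied by $N$. The number $K_{\lambda,\mu}$ counts
semistandard tableaux of shape $\lambda$ and content $\mu$. It is also the
dimension of the $\mu$-weight space of the irreducible $\GL(m)$-module
$S^\lambda(\CC^m)$. If $\mu$ has $m$ parts, put $\sigma_i=\mu_i+\dots+\mu_m$ and
$\tau_i=\sigma_i-\mu_i$. The skew Schur function $s_{\sigma/\tau}$ is
$h_{\mu_1}\cdots h_{\mu_m}$, so
\begin{equation}\label{KLR}
K_{N\lambda,N\mu}=c^{N\sigma}_{N\lambda,N\tau}\qquad(N\geq0).
\end{equation}
For a sequence $P(0),P(1),\dots$ of positive numbers we write
\[
\delta P(N)=\log\frac{P(N+1)P(N-1)}{P(N)^2}\qquad(N\geq1).
\]
Thus $\delta(PQ)=\delta P+\delta Q$, and log-concavity fails at $N$ exactly when
$\delta P(N)>0$.

\section{A direct count for $\GL(12)$}\label{direct}

\begin{proof}[Proof of Theorem \ref{small}]
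The number $K_{\lambda,\mu}$ counts standard tableaux with two columns of lengths
$7$ and $5$, so it is $\binom{12}{5}-\binom{12}{4}=297$.

The shape $2\lambda$ has columns of lengths $(7,7,5,5)$. A tableau of content
$(2^{12})$ is built from the empty shape in twelve steps. Each step increases two
of the column lengths $p_1,p_2,p_3,p_4$ by one, keeping
$p_1\geq p_2\geq p_3\geq p_4$. Put
\[
a=\tfrac{p_1+p_2-p_3-p_4}{2},\qquad b=\tfrac{p_1-p_2+p_3-p_4}{2},\qquad
c=\tfrac{p_1-p_2-p_3+p_4}{2}.
\]
The six possible steps become the six unit steps of $\ZZ^3$, and the inequalities
become $a\geq b\geq|c|$. Let $m_k(a,b,c)$ be the number of walks with $k$ unit
steps from the origin to $(a,b,c)$ inside this region. Then
$K_{2\lambda,2\mu}=m_{12}(2,0,0)$.

The value of $m_k$ at a point is the sum of the values of $m_{k-1}$ at its
neighbours in the region, and $m_k(a,b,-c)=m_k(a,b,c)$. For instance, abbreviating
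$(a,b,c)$ to $abc$,
\[
m_k(210)=m_{k-1}(110)+m_{k-1}(310)+m_{k-1}(200)+m_{k-1}(220)+2m_{k-1}(211).
\]
The recursion gives the following values. Columns are indexed by $k$, and entries
that are not needed are left blank.
\[
\footnotesize\setlength{\arraycolsep}{3.5pt}
\begin{array}[t]{c|rrrrrr}
 &1&3&5&7&9&11\\ \hline
100&1&3&16&126&1296&16071\\
111&0&1&10&105&1260&\\
210&0&2&24&294&3984&59598\\
300&0&1&10&120&1695&26785\\
221&0&0&5&105&1848&\\
311&0&0&6&126&2268&\\
320&0&0&5&140&2988&\\
410&0&0&4&104&2232&\\
500&0&0&1&21&448&\\
322&0&0&0&21&&\\
331&0&0&0&21&&\\
421&0&0&0&35&&\\
430&0&0&0&14&&\\
511&0&0&0&15&&\\
520&0&0&0&14&&\\
610&0&0&0&6&&\\
700&0&0&0&1&&
\end{array}
\qquad
\begin{array}[t]{c|rrrrr}
 &2&4&6&8&10\\ \hline
000&1&3&16&126&1296\\
110&1&7&60&630&7800\\
200&1&6&50&540&6975\\
211&0&3&45&630&9360\\
220&0&2&39&644&10668\\
310&0&3&55&910&15435\\
400&0&1&15&245&4375\\
222&0&0&5&126&\\
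321&0&0&16&448&\\
330&0&0&5&196&\\
411&0&0&10&280&\\
420&0&0&9&342&\\
510&0&0&5&175&\\
600&0&0&1&28&
\end{array}
\]
Hence $m_{12}(200)=16071+59598+26785=102454$. The last assertion of the theorem
follows from \eqref{KLR}.
\end{proof}

\section{Stretched Kostka numbers}\label{tools}

\subsection{Generalities}
Let $\KK$ be the set of sequences $P(N)=K_{N\lambda,N\mu}$, $N\geq0$, where
$\lambda,\mu$ are partitions with $K_{\lambda,\mu}>0$. All terms of such a
sequence are positive.

By \cite{DW}, the coefficient $c^{N\lambda}_{N\mu,N\nu}$ is a polynomial in
$N\geq1$ for every triple of partitions. If a polynomial has degree $d\geq1$, the
second derivative of the logarithm of its absolute value is
$-d/N^2+O(N^{-3})$. As noted in \cite{CDW}, it follows that \eqref{ok} holds for
all large $N$. In particular,
\begin{equation}\label{eventual}
\text{if } P\in\KK,\text{ then }\delta P(N)\leq0\text{ for all large }N.
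\end{equation}

The next lemma is standard; for the factorization in (1), compare \cite{McA}.

\begin{lemma}\label{closure}
\begin{enumerate}
\item The set $\KK$ is closed under products.
\item If $\kappa$ is a partition with at most $m$ parts, then $\KK$ contains
\[
P_\kappa(N)=\dim S^{N\kappa}(\CC^m)
=\prod_{1\leq i<j\leq m}\Bigl(1+\frac{\kappa_i-\kappa_j}{j-i}\,N\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take two pairs $(\lambda,\mu)$ and $(\tilde\lambda,\tilde\mu)$ with positive
Kostka numbers. Pad $\lambda$ and $\mu$ with zeros to a common length $m$, let
$t=\tilde\lambda_1\geq\tilde\mu_1$, and put
\[
\hat\lambda=(\lambda_1+t,\dots,\lambda_m+t,\tilde\lambda),\qquad
\hat\mu=(\mu_1+t,\dots,\mu_m+t,\tilde\mu).
\]
In a tableau of shape $N\hat\lambda$ and content $N\hat\mu$, the letters
$1,\dots,m$ lie in the first $m$ rows, and there are just enough of them to fill
these rows. The first $Nt$ columns of these rows are forced. Therefore
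$K_{N\hat\lambda,N\hat\mu}=K_{N\lambda,N\mu}K_{N\tilde\lambda,N\tilde\mu}$.

(2) The product is Weyl's dimension formula. Let $k=\kappa_1$,
$\lambda=((m+1)k-|\kappa|,\kappa)$ and $\mu=(k^{m+1})$. Deleting the first row of
a tableau of shape $N\lambda$ and content $N\mu$ leaves a tableau of shape
$N\kappa$ in the letters $2,\dots,m+1$. Conversely, any tableau of the latter kind
has $Nk$ columns, so it uses each letter at most $Nk$ times. The unused letters
form a first row beginning with $Nk$ ones, and the result is semistandard. Thus
$K_{N\lambda,N\mu}=P_\kappa(N)$.
\end{proof}

\subsection{Log-concave sequences}
Let $c_0$ be the Banach space of real sequences $(u(N))_{N\geq1}$ tending to zero,
with the supremum norm. Its dual is $\ell^1$, and we write
$\langle b,u\rangle=\sum_N b_Nu(N)$. For real $a\geq0$, define $v_a\in c_0$ by
\[
v_a(N)=-\log\Bigl(1-\frac{a^2}{(1+aN)^2}\Bigr).
\]
If $P(N)=1+aN$, then $\delta P=-v_a$. The terms of $v_a$ are positive when $a>0$.
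The map $a\mapsto v_a$ from $[0,\infty)$ to $c_0$ is continuous, because
$a/(1+aN)$ is $1$-Lipschitz in $a$ and is at most $a/(1+a)$.

\begin{lemma}\label{stair}
For every $a>0$ there are $Q_m\in\KK$, defined for large $m$, such that
$\delta Q_m(N)<0$ for all $N$ and $\binom m2^{-1}\delta Q_m\to-v_a$ in $c_0$.
\end{lemma}

\begin{proof}
Let $Q_m=P_\kappa$ with $\kappa_i=\lfloor a(m-i)\rfloor$ for $1\leq i\leq m$. Then
$\delta Q_m=-\sum_{i<j}v_{a_{ij}}$, where $a_{ij}=(\kappa_i-\kappa_j)/(j-i)$. We
have $|a_{ij}-a|<1/(j-i)$. So all the $a_{ij}$ lie in $[0,a+1]$, and any given
neighbourhood of $a$ contains all but $O(m)$ of them. The claims follow from the
continuity and positivity just noted.
\end{proof}

\begin{lemma}\label{indep}
If $b\in\ell^1$ and $\langle b,v_a\rangle=0$ for all $a>0$, then $b=0$.
\end{lemma}

\begin{proof}
Differentiating $\langle b,v_{1/s}\rangle=0$ with respect to $s>0$ gives
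\[
\sum_{N\geq1}\frac{b_N}{(N+s-1)(N+s)(N+s+1)}=0.
\]
The left side is meromorphic in $s\in\CC$, so it vanishes identically. But if $N$
were the least index with $b_N\neq0$, it would have a pole at $s=1-N$.
\end{proof}

\subsection{A family of zero weight spaces}
For $n\geq1$ and $l\geq2n$, define $P_{n,l}\in\KK$ by
\[
P_{n,l}(N)=K_{N\lambda,N\mu},\qquad \lambda=(2^n,1^{l-2n}),\quad\mu=(1^l).
\]
Theorem \ref{small} is about $P_{5,12}$. Twisting by a power of the determinant
shows that $P_{n,l}(N)$ is the dimension of the zero weight space of the
irreducible $\GL(l)$-module with highest weight $(N^n,0^{l-2n},(-N)^n)$.

Let $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_n)$, and put
\[
\Phi(x,y)=\sum_{m\geq0}h_m(x)h_m(y),\qquad D(x,y)=\prod_{i,j}(1-x_iy_j).
\]

\begin{lemma}\label{gen}
$P_{n,l}(N)$ is the coefficient of $s_{(N^n)}(x)s_{(N^n)}(y)$ in the Schur
expansion of $D\Phi^l$.
\end{lemma}

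\begin{proof}
For partitions $\alpha,\beta$ with at most $n$ parts, let
$\chi_{\alpha,\beta}(z_1,\dots,z_l)$ be the irreducible character of $\GL(l)$ with
highest weight
$(\alpha_1,\dots,\alpha_n,0^{l-2n},-\beta_n,\dots,-\beta_1)$. Since $l\geq2n$, the
stable tensor product rule (see \cite{Koi} or \cite[Section 2.1.1]{HTW}) states
that
\[
s_\alpha(z)s_\beta(z^{-1})=\sum_{\gamma,\zeta,\eta}
c^\alpha_{\gamma,\zeta}\,c^\beta_{\gamma,\eta}\,\chi_{\zeta,\eta}(z).
\]
Multiply by $s_\alpha(x)s_\beta(y)$, sum over $\alpha,\beta$, and use Cauchy's
identity on both sides. This gives
\[
\prod_{k=1}^l\prod_{i=1}^n\frac1{(1-x_iz_k)(1-y_iz_k^{-1})}
=\frac1D\sum_{\zeta,\eta}\chi_{\zeta,\eta}(z)s_\zeta(x)s_\eta(y).
\]
The constant term in $z$ of the left side is $\Phi^l$, and that of
$\chi_{(N^n),(N^n)}$ is $P_{n,l}(N)$.
\end{proof}

Put $g(t)=\log(1+1/t)$ for $t>0$, and define $w\in c_0$ by
\[
w(N)=\int_{N-1}^Ng(t)\,dt>0.
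\]

\begin{proposition}\label{limit}
For fixed $n$ and $N$,
\[
\lim_{l\to\infty}\delta P_{n,l}(N)=U_n(N):=
\sum_{j=1}^ng\Bigl(N-1+\frac jn\Bigr)-2\log\Bigl(1+\frac nN\Bigr).
\]
Moreover, $U_n(N)/n\leq w(N)$, and $U_n(N)/n\to w(N)$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Write $\Phi^l=\sum_k\binom lk(\Phi-1)^k$. The part of $D\Phi^l$ of degree $nN$ in
$x$ is then a polynomial in $l$ with leading term
$(l\,h_1(x)h_1(y))^{nN}/(nN)!$. By the hook length formula, the coefficient of
$s_{(N^n)}$ in $h_1^{nN}$ is $(nN)!/H(N)$, where
$H(N)=\prod_{i=0}^{n-1}(N+i)!/i!$. Lemma \ref{gen} therefore gives
\[
\lim_{l\to\infty}l^{-nN}P_{n,l}(N)=\frac{(nN)!}{H(N)^2}\qquad(N\geq0).
\]
Applying $\delta$ to $l^{-nN}$ gives zero. Applying it to $(nN)!$ gives
$\sum_{j=1}^n\log\frac{nN+j}{nN-n+j}$, and $\delta H(N)=\log(1+n/N)$. This proves
the formula for the limit. Finally, $\frac1n\sum_jg(N-1+j/n)$ is a lower Riemann
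sum for the integral $w(N)$ of the decreasing function $g$, and the remaining
assertions follow.
\end{proof}

\subsection{Uniform asymptotic log-concavity}
Proposition \ref{limit} concerns bounded $N$, while the threshold in
\eqref{eventual} may depend on $l$. To prescribe the set of failures exactly, we
need an estimate that is uniform in $l$.

\begin{proposition}\label{uniform}
For fixed $n$, we have $\delta P_{n,l}(N)\to0$ as $\min(N,l)\to\infty$.
\end{proposition}

The proof uses the classical method of tilting a measure and proving a local limit
theorem; see \cite{BH} for its use in counting lattice points. In this subsection,
$c$ and $C$ denote positive constants that depend only on $n$.

For $0<q<1$, let $Z=\sum_m\binom{m+n-1}{m}^2q^m$. Let $(X,Y)$ be the random element
of $\ZZ_{\geq0}^n\times\ZZ_{\geq0}^n$ that takes each value with $|X|=|Y|$ with
probability $q^{|X|}/Z$, where $|X|=X_1+\dots+X_n$. Since
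$\binom{m+n-1}{m}^2$ lies between two constant multiples of $(m+1)^{2n-2}$, we
have
\begin{equation}\label{moments}
\EE|X|^k\leq\frac{Cq}{(1-q)^k}\qquad(k=1,2,3).
\end{equation}
For $t=(\theta_1,\dots,\theta_n,\phi_1,\dots,\phi_{n-1})\in\RR^{2n-1}$, set
$\phi_n=0$, $x_j=e^{\ii\theta_j}$ and $y_j=e^{\ii\phi_j}$. The characteristic
function of $\xi=(X_1,\dots,X_n,Y_1,\dots,Y_{n-1})$ at $t$ is $\Phi(qx,y)/Z$.

\begin{lemma}\label{decay}
For all $0<q<1$ and $t\in[-\pi,\pi]^{2n-1}$,
\[
\frac{|\Phi(qx,y)|}{Z}\leq\Bigl(1+\frac{cq\|t\|^2}{(1-q)^2}\Bigr)^{-1/2}.
\]
\end{lemma}

\begin{proof}
We use the staircase triangulation of a product of two simplices. The monomials of
$h_m(x)h_m(y)$ correspond to pairs of sequences $i_1\leq\dots\leq i_m$ and
$j_1\leq\dots\leq j_m$, that is, to multichains in $\{1,\dots,n\}^2$. For a
monotone lattice path $p$ from $(1,1)$ to $(n,n)$, let $T(p)$ be the set of its
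points at which a step in $j$ is followed by a step in $i$. Each multichain lies
on exactly one path $p$ for which it contains $T(p)$: from each point to the next,
take the steps in $i$ first. Hence
\[
\Phi(x,y)=\sum_p\ \prod_{(i,j)\in T(p)}x_iy_j\prod_{(i,j)\in p}\frac1{1-x_iy_j}.
\]
In particular, $Z=\sum_pq^{|T(p)|}(1-q)^{1-2n}$. Since
$|1-qe^{\ii\omega}|^2=(1-q)^2+4q\sin^2(\omega/2)$, we obtain
\[
\frac{|\Phi(qx,y)|}{Z}\leq\max_p\prod_{(i,j)\in p}
\Bigl(1+\frac{4q}{(1-q)^2}\sin^2\frac{\theta_i+\phi_j}2\Bigr)^{-1/2}.
\]
The $2n-1$ points of $p$ are the edges of a spanning tree of the complete
bipartite graph on $n+n$ vertices. As $\phi_n=0$, every coordinate of $t$ is,
modulo $2\pi$, a signed sum of some of the angles $\theta_i+\phi_j$ with
$(i,j)\in p$. Therefore
$\sum_{(i,j)\in p}\sin^2((\theta_i+\phi_j)/2)\geq c\|t\|^2$, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniform}]
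Take any sequence of pairs $(N,l)$ with $\min(N,l)\to\infty$. It suffices to prove
that $\delta P_{n,l}(N)\to0$ along a subsequence.

The mean $\EE|X|$ is continuous in $q$ and runs from $0$ to $\infty$, so we may
choose $q$ with $\EE|X|=nN/l$. By symmetry, all $X_i$ and $Y_j$ have mean $N/l$.
If $q\leq1/2$, then \eqref{moments} gives $lq\geq cN$, and otherwise
$lq\geq l/2$. Thus
\[
lq\to\infty\qquad\text{and}\qquad s:=\frac{\sqrt{lq}}{1-q}\to\infty.
\]
Let $\psi$ be the characteristic function of $\xi-\EE\xi$. Then
\[
\psi(t)^l=Z^{-l}\Phi(qx,y)^l\,(x_1\cdots x_ny_1\cdots y_n)^{-N}.
\]
We extract the coefficients in Lemma \ref{gen} by Weyl's integration formula, using
$s_{(N^n)}(x)=(x_1\cdots x_n)^N$. The integrand is unchanged under
$(x,y)\mapsto(zx,z^{-1}y)$ for $|z|=1$, so we may set $y_n=1$. With the same $q$ for
all three values $k\in\{-1,0,1\}$, we get
\[
q^{n(N+k)}P_{n,l}(N+k)=\frac{Z^l(1-q)^{n^2}}{(n!)^2(2\pi)^{2n-1}}\,I_k,
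\]
where
\[
I_k=\int_{[-\pi,\pi]^{2n-1}}\psi(t)^l\,G_k(t)\,V(t)\,dt,
\]
\[
G_k(t)=(x_1\cdots x_ny_1\cdots y_n)^{-k}\prod_{i,j}\frac{1-qx_iy_j}{1-q},\qquad
V(t)=\prod_{i<j}|x_i-x_j|^2|y_i-y_j|^2.
\]
Hence $\delta P_{n,l}(N)=\log(I_1I_{-1}/I_0^2)$. We replace $t$ by $t/s$ and
examine the three factors of the integrand.

First, at the point $t/s$ we have
\[
\Bigl|\frac{1-qx_iy_j}{1-q}-1\Bigr|\leq\frac{2\|t\|}{s(1-q)}
=\frac{2\|t\|}{\sqrt{lq}}.
\]
So $G_k(t/s)\to1$, and $|G_k(t/s)|\leq(1+2\|t\|)^{n^2}$ once $lq\geq1$.

Second, $s^{2n(n-1)}V(t/s)$ is bounded by, and converges to, the polynomial
$V_0(t)=\prod_{i<j}(\theta_i-\theta_j)^2(\phi_i-\phi_j)^2$.

Third, let $\Sigma$ be the covariance matrix of $\xi$. By \eqref{moments}, the
matrices $l\Sigma/s^2$ are bounded, so along a subsequence they converge to a
matrix $B$. Taylor's formula and \eqref{moments} give, for fixed $t$,
\[
\psi(t/s)=1-\frac{t^{\mathsf T}\Sigma t}{2s^2}
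+O\Bigl(\frac{\|t\|^3}{l\sqrt{lq}}\Bigr),
\qquad\text{so}\qquad \psi(t/s)^l\to e^{-t^{\mathsf T}Bt/2}.
\]
By Lemma \ref{decay}, for $t\in[-\pi s,\pi s]^{2n-1}$ and $l\geq l_0$,
\[
|\psi(t/s)|^l\leq(1+c\|t\|^2/l)^{-l/2}\leq(1+c\|t\|^2/l_0)^{-l_0/2}.
\]

For $l_0$ large in terms of $n$, the product of our three bounds is integrable over
$\RR^{2n-1}$. By dominated convergence,
\[
s^{2n^2-1}I_k\longrightarrow\int_{\RR^{2n-1}}e^{-t^{\mathsf T}Bt/2}\,V_0(t)\,dt.
\]
The limit is finite, positive and independent of $k$. Therefore
$I_1I_{-1}/I_0^2\to1$.
\end{proof}

\section{Counterexamples}\label{cex}

\subsection{Prescribing the set of failures}
We first allow rational multiples of the sequences $\delta P$. This makes
convexity arguments available.

\begin{definition}
A sequence $u\in c_0$ is \emph{attainable} if, for every $\varepsilon>0$ and every
$M\geq1$, there are $P\in\KK$ and a rational $\tau>0$ such that
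\begin{align*}
\tau\,\delta P(N)&<u(N)+\varepsilon\quad\text{for all }N\geq1,\\
\tau\,\delta P(N)&>u(N)-\varepsilon\quad\text{for }1\leq N\leq M.
\end{align*}
\end{definition}

By Lemma \ref{closure}(1), a positive rational combination of sequences $\delta P$
with $P\in\KK$ again has the form $\tau\,\delta P$ with $P\in\KK$. Hence the
attainable sequences are closed under sums and positive rational multiples. They
are also closed under uniform limits, so they form a closed convex cone in $c_0$.

\begin{proposition}\label{all}
Every $u\in c_0$ is attainable.
\end{proposition}

\begin{proof}
By Lemma \ref{stair}, $-v_a$ is attainable for every $a>0$.

We claim that $w$ is attainable. Given $\varepsilon$ and $M$, use Proposition
\ref{limit} to choose $n>1/\varepsilon$ with $U_n(N)/n>w(N)-\varepsilon$ for
$N\leq M$. By Proposition \ref{uniform}, there is $N_0\geq M$ such that
$\delta P_{n,l}(N)<1$ whenever $N,l>N_0$. Take $\tau=1/n$ and $P=P_{n,l}$ with
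$l>N_0$. For $N>N_0$ we have $\tau\,\delta P(N)<\varepsilon<w(N)+\varepsilon$. The
finitely many required inequalities with $N\leq N_0$ hold for large $l$, by
Proposition \ref{limit}. This proves the claim.

The two families are tied together by a telescoping integral. We have
$v_{1/s}(N)=g(N+s-1)-g(N+s)$, and so
\begin{equation}\label{mixture}
w(N)=\int_0^\infty v_{1/s}(N)\,ds\qquad(N\geq1).
\end{equation}

Suppose that the cone of attainable sequences is not all of $c_0$. By the
Hahn-Banach theorem, some non-zero $b\in\ell^1$ is non-negative on it. The
continuous function $f(s)=\langle b,v_{1/s}\rangle$ then satisfies $f\leq0$ on
$(0,\infty)$. On the other hand, \eqref{mixture} and Fubini's theorem, which
applies because $\sum_N|b_N|w(N)<\infty$, give
\[
\int_0^\infty f(s)\,ds=\langle b,w\rangle\geq0.
\]
Hence $f=0$, contradicting Lemma \ref{indep}.
\end{proof}

\begin{proposition}\label{signs}
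For any signs $e_1,\dots,e_M\in\{1,-1\}$, there is $P\in\KK$ such that
$e_N\,\delta P(N)>0$ for $N\leq M$ and $\delta P(N)<0$ for all $N>M$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{all} to $u=(4e_1,\dots,4e_M,0,0,\dots)$ with
$\varepsilon=1$. We obtain $P_0\in\KK$ and a rational $\tau>0$ with
\[
|\tau\,\delta P_0(N)-4e_N|<1\quad(N\leq M),\qquad
\tau\,\delta P_0(N)<1\quad(N>M).
\]
By \eqref{eventual}, there is $M'\geq M$ with $\delta P_0(N)\leq0$ for $N>M'$.

For each $N$ we have $v_a(N)/a^2\to1$ as $a\to0$. Fix a rational $a>0$ such that
$1<2v_a(N)/a^2<3$ for all $N\leq M'$. Lemma \ref{stair} now provides $Q\in\KK$ and
a rational $\tau'>0$ with
\[
-3<\tau'\delta Q(N)<-1\quad(N\leq M'),\qquad \delta Q(N)<0\quad(N\geq1).
\]
The sequence $\tau\,\delta P_0+\tau'\delta Q$ has sign $e_N$ for $N\leq M$. It is
negative both for $M<N\leq M'$ and for $N>M'$. By Lemma \ref{closure}(1), it is a
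positive multiple of $\delta P$ for some $P\in\KK$.
\end{proof}

\subsection{Prescribing the ratios}

\begin{proof}[Proof of Theorem \ref{main}]
Let
\[
\Gamma=\bigl\{(\delta P(1),\dots,\delta P(M)) : P\in\KK,\
\delta P(N)<0\text{ for all }N>M\bigr\}.
\]
The first assertion says that $\Gamma$ is dense in $\RR^M$. By Lemma
\ref{closure}(1), $\Gamma$ is closed under addition. By Proposition \ref{signs},
it meets every open orthant. So no non-zero linear form is non-negative on
$\Gamma$, and the convex cone generated by $\Gamma$ is $\RR^M$.

We show next that the closure $\overline\Gamma$ is a group. Let $\gamma\in\Gamma$,
and write $-\gamma=\sum_it_i\gamma_i$ with finitely many $\gamma_i\in\Gamma$ and
$t_i\geq0$. Given $\eta>0$, Dirichlet's approximation theorem gives integers
$k\geq2$ and $k_i\geq0$ with $|kt_i-k_i|<\eta$ for all $i$. The element
$(k-1)\gamma+\sum_ik_i\gamma_i$ of $\Gamma$ is within $\eta\sum_i\|\gamma_i\|$ of
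$-\gamma$. Hence $-\gamma\in\overline\Gamma$, and $\overline\Gamma$ is a closed
subgroup of $\RR^M$.

If this subgroup is proper, some non-zero linear form $b=(b_1,\dots,b_M)$ takes
only integer values on it. For every integer $a\geq1$, the sequence $1+aN$ belongs
to $\KK$, by Lemma \ref{closure}(2) with $\kappa=(a,0)$, and it is strictly
log-concave. Therefore
\[
F(a)=\sum_{N=1}^Mb_Nv_a(N)
\]
is an integer for each such $a$. As a function of real $a\geq0$, the derivative
$F'$ is rational and tends to zero at infinity. So $F(a+1)=F(a)$ for all large
integers $a$, and $F'$ has infinitely many zeros by Rolle's theorem. Thus $F$ is
constant, equal to $F(0)=0$. This contradicts Lemma \ref{indep}. Hence
$\overline\Gamma=\RR^M$.

Now let $S$ be a finite set of positive integers, contained in $\{1,\dots,M\}$.
Take $\varepsilon=1/2$, and let $R_N=2$ for $N\in S$ and $R_N=1/2$ for the other
$N\leq M$. By \eqref{KLR}, we obtain a triple for which \eqref{ok} fails exactly
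on $S$. Conversely, the set of failures of any triple is finite, as recalled
before \eqref{eventual}.
\end{proof}

\subsection{Further counterexamples}
Theorem \ref{main} shows that Conjecture \ref{conj} cannot be repaired by
inserting a constant that depends on $N$, by spacing the three terms differently,
or by passing to higher differences.

\begin{corollary}
Let $e_1,\dots,e_m$ be real numbers, not all zero, with $\sum_NNe_N=0$. As
$(\lambda,\mu)$ runs over the pairs with $K_{\lambda,\mu}>0$, the products
$\prod_{N=1}^m(K_{N\lambda,N\mu})^{e_N}$ are dense in $(0,\infty)$.
\end{corollary}

\begin{proof}
For $P\in\KK$ we have $P(0)=1$, and so
\[
\log P(N)=N\log P(1)+\sum_{j=1}^{N-1}(N-j)\,\delta P(j).
\]
Thus $\sum_Ne_N\log P(N)$ is a fixed linear form in
$\delta P(1),\dots,\delta P(m-1)$. The largest $N$ with $e_N\neq0$ is at least
$2$, and for this $N$ the coefficient of $\delta P(N-1)$ is $e_N$. So the form is
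non-zero, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
If the exact set of failures is not prescribed, the partitions can be written down.
For $\lambda=(2^n,1^{l-2n})$ and $\mu=(1^l)$, Proposition \ref{limit} gives
\[
\lim_{l\to\infty}r_N=\Bigl(\frac N{N+n}\Bigr)^2\prod_{j=1}^n\frac{nN+j}{nN-n+j},
\]
and for each fixed $N$ this grows exponentially with $n$. Hence these two-column
shapes violate \eqref{ok} at all $N\leq M$, by as large a factor as we like, once
$n$ is large and $l$ is large in terms of $n$.
\end{remark}

\end{document}
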